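\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand*{\Tri}{\mathfrak T}
\newcommand*{\Cat}{\mathfrak C}
\newcommand*{\Dat}{\mathfrak D}
\newcommand*{\Ideal}{\mathfrak I}
\newcommand*{\Proj}{\mathfrak P}
\newcommand*{\Ab}{\mathfrak{Ab}}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Left}{\mathbb L}
\newcommand*{\K}{\textup K}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\ID}{\textup{id}}
\newcommand*{\lad}{\vdash}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
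\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Universal homological functors]{A short proof of the Meyer--Nest
  criterion for universal homological functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A homological ideal in a triangulated category determines a universal
  functor to an Abelian category.  Meyer and Nest recognise this functor by
  means of a left adjoint that is defined on projective objects.  We prove
  their criterion directly from the definitions.

  The known proofs of necessity construct a model for the universal Abelian
  category and then study its projective objects.  We need no model: a
  gluing argument extracts the projective objects from the universal
  property itself.  In the proof of sufficiency, one exact triangle replaces
  resolutions and higher derived functors.
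\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Computations in a triangulated category~\(\Tri\) often start from an
invariant with values in an Abelian category, such as \(\K\)-theory on the
Kasparov category.  The morphisms that the invariant annihilates form an
\emph{ideal}~\(\Ideal\), and this ideal suffices to define projective
objects, resolutions, and derived functors.  This kind of relative
homological algebra was developed by J.~Daniel Christensen
(\cite{Christensen}) and Apostolos Beligiannis (\cite{Beligiannis}).

Many invariants have the same kernel.  Beligiannis showed that one of them
is \emph{universal}, and that it converts relative homological algebra
in~\(\Tri\) into ordinary homological algebra.  To use this in an example,
one has to recognise the universal invariant.  Ralf Meyer and Ryszard Nest
found a criterion for this in \cite[Theorem 3.39]{MN}.  Roughly speaking, a
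functor \(F\colon\Tri\to\Cat\) with kernel~\(\Ideal\) is universal if and
only if the projective objects of~\(\Cat\) lift to~\(\Tri\) by means of a
left adjoint of~\(F\).  Our aim is an elementary proof of this criterion
(Theorem~\ref{the:main}).

Meyer and Nest obtain the necessity of their conditions by quoting
\cite[Proposition 4.19]{Beligiannis}.  That result concerns an explicit
model for the universal functor, namely, a Serre quotient of the Abelian
envelope of~\(\Tri\) due to Peter Freyd (\cite{Freyd}).  Irakli Patchkoria
and Piotr Pstr\k{a}gowski treat the dual situation for stable
\(\infty\)-categories in~\cite{PP}, again through localisations of Freyd's
envelope.  One may also work with the finitely presented functors on the
\(\Ideal\)-projective objects.  In each case, a model has to be built, shown
to be Abelian and universal, and analysed.

We apply the universal property directly instead.  For an
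\(\Ideal\)-projective object~\(P\), we record the comparison maps
\[
  \Tri(P,A)\to\Cat(FP,FA)
\]
in a functor with values in a comma category.  Factoring this functor
through~\(F\) shows at once that \(FP\) is projective and that the comparison
maps are bijective (Proposition~\ref{pro:gluing}).  A second application of
the universal property shows that the objects~\(FP\) generate~\(\Cat\).  The
gluing device is borrowed from categorical logic, where Freyd used it to
prove that the terminal object of the free topos is projective
(see~\cite{LS}).  We have not seen it applied to homological functors
before.

For sufficiency, we define the factorisation of a functor through~\(F\) in
the same way as Meyer and Nest.  They prove its exactness by classifying the
\(\Ideal\)-projective objects, comparing exact chain complexes in \(\Tri\)
and~\(\Cat\), and showing that the higher derived functors vanish.  We check
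with one exact triangle that it preserves monomorphisms, adapting the usual
argument for Freyd's envelope.

Thus the proof involves no Abelian envelope, no localisation, and no
existence theorem for universal functors.  Besides the long exact sequence of
a triangle, it uses only the textbook construction of right-exact functors
from their values on projective objects (Lemma~\ref{lem:extend}).  In
Section~\ref{sec:derived}, we recover the description of derived functors in
\cite[Theorem 3.41]{MN} as well.

\section{Homological ideals and projective objects}
\label{sec:notions}

We fix the terminology, which follows~\cite{MN}, and rewrite the conditions
on the adjoint functor in a more convenient form.  All functors are additive.

\subsection{Ideals and exact functors}

A category is \emph{stable} if it comes with an automorphism~\(\Sigma\), and
a functor~\(F\) between such categories is \emph{stable} if it comes with a
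natural isomorphism \(F\Sigma\cong\Sigma F\).  Isomorphisms of stable
functors should respect these data.  A functor from a triangulated
category~\(\Tri\) to an Abelian category is \emph{homological} if it turns
exact triangles into exact sequences.  Its \emph{kernel} consists of the
morphisms that it maps to zero.  A \emph{homological ideal} is the kernel of
some stable homological functor.

Let~\(\Ideal\) be a homological ideal in~\(\Tri\).  A homological
functor~\(G\) is \emph{\(\Ideal\)-exact} if \(\Ideal\subseteq\ker G\).  An
object~\(P\) is \emph{\(\Ideal\)-projective} if \(\Tri(P,-)\) is
\(\Ideal\)-exact.  A morphism \(p\colon P\to A\) is \emph{\(\Ideal\)-epic} if
\(h\in\Ideal\) in an exact triangle
\[
  A'\to P\xrightarrow{p}A\xrightarrow{h}\Sigma A'.
\]
Then any \(\Ideal\)-exact homological functor~\(G\) yields an exact sequence
\begin{equation}
  \label{eq:epic}
  GA'\to GP\to GA\to0.
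\end{equation}
Conversely, if \(\ker G=\Ideal\) and \(G(p)\) is epic, then \(G(h)=0\), so
that~\(p\) is \(\Ideal\)-epic.  There are \emph{enough \(\Ideal\)-projective
objects} if every object receives an \(\Ideal\)-epic morphism from an
\(\Ideal\)-projective one.

\begin{definition}
  \label{def:universal}
  Let \(F\colon\Tri\to\Cat\) be an \(\Ideal\)-exact stable homological
  functor.  We call it \emph{universal} if, for each \(\Ideal\)-exact stable
  homological functor \(G\colon\Tri\to\Cat'\), there is a stable exact
  functor \(\bar G\colon\Cat\to\Cat'\) with \(\bar GF\cong G\), and this
  determines~\(\bar G\) up to isomorphism.
\end{definition}

\subsection{Lifting projective objects}

Let \(F\colon\Tri\to\Cat\) be a homological functor, and let \(\Proj\Cat\) be
the full subcategory of projective objects in~\(\Cat\).  If the functor
\(\Cat(X,F-)\) on~\(\Tri\) is representable, we denote the representing
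object by \(F^\lad X\).  It comes with a \emph{unit}
\(\eta_X\colon X\to FF^\lad X\) such that
\[
  \Tri(F^\lad X,B)\to\Cat(X,FB),\qquad f\mapsto F(f)\circ\eta_X,
\]
is bijective for all~\(B\).  On its domain, \(F^\lad\) is a functor
and~\(\eta\) is natural.

\begin{definition}[Ross Street, \cite{Street}]
  An object~\(P\) of~\(\Tri\) is \emph{\(F\)-projective} if \(FP\) is
  projective and \(F\colon\Tri(P,B)\to\Cat(FP,FB)\) is bijective for
  all~\(B\).  These objects form a full subcategory~\(\Proj_F\), which is
  closed under retracts.
\end{definition}

\begin{lemma}
  \label{lem:adjoint}
  The following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item \(F^\lad\) is defined on \(\Proj\Cat\), and \(FF^\lad\) is naturally
    isomorphic to the identity functor on \(\Proj\Cat\);
  \item each object of \(\Proj\Cat\) is isomorphic to \(FP\) for an
    \(F\)-projective object~\(P\).
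  \end{enumerate}
  In this case, \(F\colon\Proj_F\to\Proj\Cat\) is an equivalence with
  inverse~\(F^\lad\).
\end{lemma}

\begin{proof}
  If \(Q\cong FP\) with~\(P\) in~\(\Proj_F\), then~\(P\) represents
  \(\Cat(Q,F-)\), and the given isomorphism is the unit.  So (ii)
  implies~(i) and the last assertion.

  Conversely, let \(\theta\colon FF^\lad\to\ID\) be a natural isomorphism and
  let~\(Q\) be projective.  We argue as in \cite[Lemma A1.1.1]{Johnstone}.
  Write \(\theta_Q^{-1}=F(u)\eta_Q\) with
  \(u\colon F^\lad Q\to F^\lad Q\).  Then \(\theta_QF(u)\theta_Q^{-1}\) is a
  left inverse of \(\theta_Q\eta_Q\).  By naturality, \(\theta_Q\eta_Q\)
  commutes with all endomorphisms of~\(Q\), so it is invertible.  Hence
  \(\eta_Q\) is invertible, and \(F^\lad Q\) is \(F\)-projective.
\end{proof}

We also recall the zeroth left derived functor (see \cite[Chapter V]{CE}).

\begin{lemma}
  \label{lem:extend}
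  Let \(\Cat\) and~\(\Cat'\) be Abelian categories, and let~\(\Cat\) have
  enough projective objects.  Restriction is an equivalence from the category
  of right-exact functors \(\Cat\to\Cat'\) to the category of additive
  functors \(\Proj\Cat\to\Cat'\).
\end{lemma}

\begin{proof}
  Extend \(K\colon\Proj\Cat\to\Cat'\) by \(X\mapsto\coker(KQ_1\to KQ_0)\),
  where \(Q_1\to Q_0\prto X\) is a projective presentation.  This is a
  functor because morphisms lift to presentations, uniquely up to homotopy in
  degree zero.  It is right-exact by the Horseshoe Lemma.  Any right-exact
  functor is given by this formula, so natural transformations extend
  uniquely by passing to cokernels.
\end{proof}

\section{The criterion for universality}
\label{sec:criterion}

\begin{theorem}[Meyer and Nest]
  \label{the:main}
  Let~\(\Ideal\) be a homological ideal in a triangulated category~\(\Tri\)
  in which idempotents split.  For an \(\Ideal\)-exact stable homological
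  functor \(F\colon\Tri\to\Cat\), the following are equivalent:
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item \(F\) is universal, and~\(\Tri\) has enough \(\Ideal\)-projective
    objects;
  \item \(\ker F=\Ideal\), the category~\(\Cat\) has enough projective
    objects, \(F^\lad\) is defined on \(\Proj\Cat\), and
    \(FF^\lad\cong\ID\) on \(\Proj\Cat\).
  \end{enumerate}
  The implication \textup{(2)}\(\Rightarrow\)\textup{(1)} holds even if
  idempotents do not split.
\end{theorem}

\begin{remark}
  The statement in~\cite{MN} does not list the condition \(\ker F=\Ideal\),
  but the introduction and the proof there assume it.  It cannot be dropped:
  the functor to the zero category satisfies the other conditions in~(2) for
  every~\(\Ideal\).  As in that proof, the isomorphism \(FF^\lad\cong\ID\) is
  understood to be natural.
\end{remark}

\subsection{From projective objects to universality}
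\label{sec:sufficient}

\begin{proof}[Proof of \textup{(2)}\(\Rightarrow\)\textup{(1)}]
  By Lemma~\ref{lem:adjoint}, each object of~\(\Cat\) is a quotient of \(FP\)
  for some~\(P\) in~\(\Proj_F\).  Such objects~\(P\) are
  \(\Ideal\)-projective because \(\Tri(P,-)\cong\Cat(FP,F-)\).  An
  epimorphism \(FP\prto FA\) is of the form \(F(p)\), and \(p\colon P\to A\)
  is \(\Ideal\)-epic because \(\ker F=\Ideal\).  So there are enough
  \(\Ideal\)-projective objects.  We call such a map~\(p\) a \emph{cover}.
  Any map from an \(F\)-projective object to~\(A\) factors through~\(p\),
  because this holds after applying~\(F\).

  Let \(G\colon\Tri\to\Cat'\) be an \(\Ideal\)-exact stable homological
  functor.  Lemmas \ref{lem:adjoint} and~\ref{lem:extend} provide a
  right-exact functor \(\bar G\colon\Cat\to\Cat'\) and a natural isomorphism
  \(\varepsilon\colon\bar GF\to G\) on~\(\Proj_F\).

  \smallskip
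  \emph{The isomorphism~\(\varepsilon\) extends to~\(\Tri\).}
  Given~\(A\), choose a cover \(p\colon P_0\to A\), an exact triangle
  \(A'\to P_0\to A\to\Sigma A'\), and a cover \(P_1\to A'\).
  By~\eqref{eq:epic}, the sequence \(P_1\to P_0\to A\to0\) becomes exact
  under~\(G\) and under~\(F\), and hence under~\(\bar GF\).  Passing to
  cokernels, we get an isomorphism \(\varepsilon_A\colon\bar GFA\to GA\) with
  \[
    \varepsilon_A\circ\bar GF(u)=G(u)\circ\varepsilon_P
  \]
  for \(u=p\).  This equation follows for all \(u\colon P\to A\) with~\(P\)
  in~\(\Proj_F\), since they factor through~\(p\).  For \(f\colon A\to B\),
  apply it to \(fp\colon P_0\to B\) and cancel the epimorphism
  \(\bar GF(p)\).  This shows that~\(\varepsilon\) is natural.

  \smallskip
  \emph{The functor~\(\bar G\) is exact.}
  We must show that it preserves a monomorphism \(i\colon X\into Y\).  A
  projective presentation exhibits~\(Y\) as the cokernel of \(F(d)\) for a
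  morphism~\(d\) in~\(\Proj_F\).  So there is a monomorphism
  \(m\colon Y\into FB\), where~\(B\) is the cone of~\(d\).  Choose
  \(e\colon FP\prto X\) with~\(P\) in~\(\Proj_F\).  Then \(mie=F(f)\) for
  some \(f\colon P\to B\), which lies in an exact triangle
  \(A\to P\xrightarrow{f}B\to\Sigma A\).  Since \(mi\) is monic,
  \(FA\to FP\xrightarrow{e}X\to0\) is exact.  Therefore,
  \[
    \bar GX\cong\coker(\bar GFA\to\bar GFP).
  \]
  Since \(\bar GF\cong G\) is homological, the induced map from this cokernel
  to \(\bar GFB\) is monic.  This map is \(\bar G(m)\bar G(i)\), so
  \(\bar G(i)\) is monic.

  \smallskip
  \emph{The functor~\(\bar G\) is unique and stable.}
  Let \(E,E'\colon\Cat\to\Cat'\) be exact.  A natural transformation
  \(EF\to E'F\) is determined by its restriction to~\(\Proj_F\) because
  \(EF\) maps covers to epimorphisms.  By Lemma~\ref{lem:extend}, it
  therefore comes from a unique transformation \(E\to E'\).  So composition
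  with~\(F\) is fully faithful on exact functors.  In particular, the
  isomorphism
  \[
    \bar G\Sigma F\cong\bar GF\Sigma\cong G\Sigma\cong\Sigma G
    \cong\Sigma\bar GF
  \]
  comes from an isomorphism \(\bar G\Sigma\cong\Sigma\bar G\).  This makes
  \(\bar G\) stable and~\(\varepsilon\) an isomorphism of stable functors.
  For any other factorisation \(EF\cong G\), we get \(E\cong\bar G\) in the
  same way.  This isomorphism respects suspensions because it does so after
  composition with~\(F\).
\end{proof}

\subsection{From universality to projective objects}
\label{sec:necessary}

Now let~\(F\) be universal.  We use this only in the following form, which
does not mention suspensions.

\begin{lemma}
  \label{lem:section}
  Let \(\pi\colon\Dat\to\Cat\) be an exact functor between Abelian
  categories, and let \(\tilde F\colon\Tri\to\Dat\) be an \(\Ideal\)-exact
  homological functor with \(\pi\tilde F=F\).  Then there is an exact functor
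  \(s\colon\Cat\to\Dat\) with \(sF\cong\tilde F\) and \(\pi s\cong\ID\).
\end{lemma}

\begin{proof}
  The category \(\Dat^\Z\) of graded objects is stable under the shift, and
  the functor \(A\mapsto(\tilde F\Sigma^{-n}A)_{n\in\Z}\) is stable,
  homological, and \(\Ideal\)-exact.  So it is isomorphic to \(SF\) for a
  stable exact functor \(S\colon\Cat\to\Dat^\Z\).  Both \(\pi^\Z S\) and
  \(X\mapsto(\Sigma^{-n}X)_{n\in\Z}\) are factorisations of
  \(A\mapsto(F\Sigma^{-n}A)_{n\in\Z}\) through~\(F\).  Hence they are
  isomorphic.  Let~\(s\) be the component of~\(S\) in degree zero.
\end{proof}

The next proposition is the main step.  It needs neither enough projective
objects nor split idempotents.

\begin{proposition}
  \label{pro:gluing}
  If~\(F\) is universal, then \(\ker F=\Ideal\), and every
  \(\Ideal\)-projective object is \(F\)-projective.
\end{proposition}

\begin{proof}
  Some stable homological functor has kernel~\(\Ideal\), and it factors
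  through~\(F\).  Hence \(\ker F=\Ideal\).

  Let~\(P\) be \(\Ideal\)-projective.  Let~\(\Dat\) be the category of
  triples \((X,M,\mu)\), where~\(X\) is an object of~\(\Cat\), \(M\) is an
  Abelian group, and \(\mu\colon M\to\Cat(FP,X)\) is a homomorphism.
  Morphisms are pairs of maps \(X\to X'\), \(M\to M'\) that are compatible
  with \(\mu\) and~\(\mu'\).  Cokernels in~\(\Dat\) are formed componentwise,
  and so are kernels because \(\Cat(FP,-)\) is left-exact.  Thus~\(\Dat\) is
  Abelian, and exactness in~\(\Dat\) is checked componentwise.  Therefore,
  \[
    \tilde F(A)=\bigl(FA,\ \Tri(P,A),\ f\mapsto F(f)\bigr)
  \]
  defines an \(\Ideal\)-exact homological functor \(\Tri\to\Dat\).

  Apply Lemma~\ref{lem:section} to the projection \(\pi(X,M,\mu)=X\).  Since
  \(\pi s\cong\ID\), we may replace~\(s\) by an isomorphic functor of the
  form \(s(X)=(X,HX,\mu_X)\).  Here \(H\colon\Cat\to\Ab\) is exact and
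  \(\mu\colon H\to\Cat(FP,-)\) is natural.  The isomorphism
  \(\tilde F\cong sF\) consists of automorphisms~\(\alpha_A\) of~\(FA\) and
  bijections \(\beta_A\colon\Tri(P,A)\to HFA\) with
  \begin{equation}
    \label{eq:mu}
    \mu_{FA}\bigl(\beta_A(f)\bigr)=\alpha_A\circ F(f).
  \end{equation}

  The image of~\(\mu\) is a subfunctor of \(\Cat(FP,-)\).  Taking
  \(f=\ID_P\), we see that it contains the automorphism~\(\alpha_P\).  So it
  contains every morphism \(u=(u\alpha_P^{-1})\circ\alpha_P\) out of~\(FP\).
  That is, \emph{\(\mu\) is surjective}.

  As a quotient of the exact functor~\(H\), the functor \(\Cat(FP,-)\)
  preserves epimorphisms.  Hence \(FP\) is projective.  And~\eqref{eq:mu}
  shows that \(F\colon\Tri(P,A)\to\Cat(FP,FA)\) is surjective.  It is
  injective because \(F(f)=0\) implies \(f\in\Ideal\) and hence
  \(f=\Tri(P,f)(\ID_P)=0\).
\end{proof}

\begin{proof}[Proof of \textup{(1)}\(\Rightarrow\)\textup{(2)}]
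  We have \(\ker F=\Ideal\) by Proposition~\ref{pro:gluing}.  Since there are
  enough \(\Ideal\)-projective objects, the same proposition shows that each
  \(FA\) is a quotient of \(FP\) for some~\(P\) in~\(\Proj_F\).

  Now let \(\Dat\subseteq\Cat\) be the full subcategory of objects that are
  both a quotient of some \(FA\) and a subobject of some~\(FB\).  It contains
  the range of~\(F\) and is closed under finite direct sums.  Given
  \(\varphi\colon X\to Y\) in~\(\Dat\), choose \(e\colon FP\prto X\)
  with~\(P\) in~\(\Proj_F\) and \(m\colon Y\into FB\).  Then
  \(m\varphi e=F(f)\), and~\(f\) lies in a rotated exact triangle
  \(A\to P\xrightarrow{f}B\to\Sigma A\).  Its long exact sequence and the
  maps \(e\) and~\(m\) yield
  \[
    FA\prto\ker F(f)\prto\ker\varphi,\qquad
    \coker\varphi\into\coker F(f)\into F\Sigma A.
  \]
  Since also \(\ker\varphi\into X\) and \(Y\prto\coker\varphi\), both
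  \(\ker\varphi\) and \(\coker\varphi\) belong to~\(\Dat\).  So~\(\Dat\) is
  Abelian and its inclusion into~\(\Cat\) is exact.  By
  Lemma~\ref{lem:section}, this inclusion is essentially surjective.

  Thus every object of~\(\Cat\) is a quotient of \(FP\) for some~\(P\)
  in~\(\Proj_F\), and~\(\Cat\) has enough projective objects.  A projective
  object~\(Q\) is then the image of an idempotent on such an object~\(FP\).
  This idempotent lifts uniquely to an idempotent on~\(P\), which splits by
  assumption.  We get a retract~\(P'\) of~\(P\) with \(FP'\cong Q\).
  Since~\(P'\) is \(F\)-projective, Lemma~\ref{lem:adjoint} finishes the
  proof.
\end{proof}

\section{Resolutions and derived functors}
\label{sec:derived}

We briefly derive the consequences collected in \cite[Theorem 3.41]{MN}.
Assume condition~(2) of Theorem~\ref{the:main}.  An
\emph{\(\Ideal\)-projective resolution} of~\(A\) is an augmented chain complex
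\(P_\bullet\to A\) with \(\Ideal\)-projective entries~\(P_n\) that becomes
exact under~\(F\).  The relative derived functors are
\(\Left_nG(A)=H_n(GP_\bullet)\) and
\(\Ext^n_{\Tri,\Ideal}(A,B)=H^n\bigl(\Tri(P_\bullet,B)\bigr)\).

\begin{corollary}
  The \(\Ideal\)-projective objects are exactly the \(F\)-projective ones,
  and the domain of~\(F^\lad\) is exactly \(\Proj\Cat\).  An object \(FA\) is
  projective if and only if~\(F\) inverts some morphism from an
  \(\Ideal\)-projective object to~\(A\).

  Up to isomorphism, the \(\Ideal\)-projective resolutions of~\(A\)
  correspond bijectively under~\(F\) to the projective resolutions
  of~\(FA\).  For any functor~\(G\) from~\(\Tri\) to an Abelian category,
  there is an essentially unique right-exact functor~\(\bar G\) with
  \(\bar GF\cong G\) on~\(\Proj_F\).  We have
  \[
    \Left_nG(A)\cong\Left_n\bar G(FA),\qquad
    \Ext^n_{\Tri,\Ideal}(A,B)\cong\Ext^n_\Cat(FA,FB).
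  \]
\end{corollary}

\begin{proof}
  The first assertion follows from Proposition~\ref{pro:gluing} and the
  beginning of~\S\ref{sec:sufficient}.  If \(F^\lad X\) exists, then it is
  \(\Ideal\)-projective and hence \(F\)-projective.  So
  \(\eta_X^*\colon\Cat(FF^\lad X,Y)\to\Cat(X,Y)\) is bijective for \(Y=FB\).
  Every object of~\(\Cat\) embeds in some \(FB\), as we saw
  in~\S\ref{sec:sufficient}, and is therefore the kernel of a morphism
  \(FB\to FB'\).  Hence~\(\eta_X^*\) is bijective for all~\(Y\), so that
  \(X\cong FF^\lad X\) is projective.

  By Lemma~\ref{lem:adjoint}, projective objects of~\(\Cat\) lift
  to~\(\Proj_F\), and morphisms \(FP\to FA\) with~\(P\) in~\(\Proj_F\) lift
  uniquely.  This gives the assertions about projective \(FA\) and about
  resolutions.  Lemma~\ref{lem:extend} provides~\(\bar G\).  Finally,
  \(GP_\bullet\cong\bar GFP_\bullet\) and
  \(\Tri(P_\bullet,B)\cong\Cat(FP_\bullet,FB)\).
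\end{proof}

\begin{example}
  Let~\(F\) be \(\K\)-theory, viewed as a functor from~\(\KK\) to countable
  \(\Z/2\)-graded Abelian groups.  Countable direct sums of copies of
  \(\mathbb C\) and \(\textup C_0(\mathbb R)\) are \(F\)-projective, and they
  realise all countable free graded groups.  By Lemma~\ref{lem:adjoint} and
  Theorem~\ref{the:main}, \(\K\)-theory is universal for its kernel.  This is
  the starting point for the treatment of the Universal Coefficient Theorem
  in \cite[\S4]{MN}.
\end{example}

\end{document}
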